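\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathcal D}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Ch}{Ch}

\title{Distinct distances on curves via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Any $N$ points on an irreducible algebraic curve in $\RR^d$, other than a helix, are known to determine $\gtrsim N^{3/2}$ distinct distances. We obtain $\gtrsim N^{2-2/(2^\mu+2)-\eps}$ for every curve of positive genus which is planar or has two non-isotropic points at infinity. Here $\mu$ is the number of transcendental parameters needed to describe the curve up to similarity. Up to $\eps$, the exponent is $2-\frac1{17}$ for a generic plane cubic and $2-\frac1{513}$ for a generic plane quartic. The proof combines polynomial partitioning with derivations of the real field.
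\end{abstract}

\maketitle

\section{Introduction}

For a finite set $P\subset\RR^d$, write
\[\Delta(P)=\{\|a-b\| : a,b\in P\}.\]
Erd\H{o}s \cite{erdos} asked how small this set can be. In the plane, Guth and Katz \cite{gk} showed that $|\Delta(P)|\gtrsim|P|/\log|P|$, which is sharp up to a logarithmic factor.

Much more is true when $P$ lies on a fixed algebraic curve. Lines and closed geodesics of flat tori, called \emph{algebraic helices}, carry sets with $|\Delta(P)|\lesssim|P|$. Charalambides \cite{char} proved that on every other irreducible curve $|\Delta(P)|\gtrsim|P|^{5/4}$. The exponent was raised to $4/3$ by Pach and de Zeeuw \cite{pdz} in the plane and by Raz \cite{raz} in $\RR^d$. The best published bound known to us is the following.

\begin{theorem}[Solymosi--Zahl \cite{sz}, with \cite{raz} for $d>2$; see \cite{br}]\label{thm:known}
Let $\Gamma\subset\RR^d$ be an irreducible algebraic curve which is not an algebraic helix. Then $|\Delta(P)|\gtrsim|P|^{3/2}$ for all finite $P\subset\Gamma$.
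\end{theorem}

The exponent can never exceed $2$. We show that for most curves it is extremely close to $2$.

\subsection{Moduli}

Our bound depends on the arithmetic nature of the equations of the curve.

\begin{definition}[Number of moduli]
Let $\mu(\Gamma)$ be the least transcendence degree over $\QQ$ of a subfield of $\RR$ over which some curve similar to $\Gamma$ is defined.
\end{definition}

A complex point at infinity $[e_1:\dots:e_d]$ is \emph{isotropic} if $\sum e_j^2=0$. Genus always means geometric genus.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\Gamma\subset\RR^d$ be an irreducible real algebraic curve of positive genus, and let $\mu=\mu(\Gamma)$. Suppose that $\Gamma$ lies in a plane, or that it has at least two non-isotropic points at infinity. Then for every $\eps>0$ and every finite $P\subset\Gamma$,
\[|\Delta(P)|\gtrsim_{\Gamma,\eps}|P|^{2-\frac{2}{2^\mu+2}-\eps}.\]
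\end{theorem}

This improves Theorem~\ref{thm:known} as soon as $\mu\ge2$. For $\mu=2,3,4$ the exponents are $\frac53,\frac95,\frac{17}9$, up to $\eps$. The curves with $\mu\le1$ fall, up to similarity, into countably many one-parameter families.

\begin{corollary}\label{cor:generic}
The bound of Theorem~\ref{thm:main} holds in the following cases.
\begin{enumerate}
\item With $\mu=\frac{m(m+3)}2-4$, when $\Gamma$ is a plane curve of degree $m\ge3$ with algebraically independent coefficients.
\item With $\mu=\frac{d(d+1)}2-1$, when $\Gamma=A\Gamma_0$. Here $\Gamma_0$ is any irreducible curve of positive genus which spans $\RR^d$ and has at least two points at infinity, and the affine map $A$ has coefficients algebraically independent over a field of definition of $\Gamma_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) the curve is smooth, and in (2) none of its points at infinity is isotropic, so the theorem applies. The field of definition of $\Gamma$ has transcendence degree $\frac{m(m+3)}2$ in (1). It has transcendence degree at least $d^2+d$ in (2), because only finitely many affine maps preserve $\Gamma_0$. A similarity can lower these numbers by at most $\frac{d(d+1)}2+1$, the dimension of the similarity group.
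\end{proof}

For generic plane curves of degrees $3$, $4$ and $5$ the exponents are thus
\[2-\tfrac1{17}-\eps,\qquad 2-\tfrac1{513}-\eps,\qquad 2-\tfrac1{32769}-\eps.\]
Explicit examples are obtained by taking the coefficients from $\pm e^{\sqrt2},\pm e^{\sqrt3},\pm e^{\sqrt5},\dots$, using each prime once.

\begin{remark}
One would like the exponent $2-\eps$ for every curve other than a helix. We do not prove this for any fixed curve, and we do not improve Theorem~\ref{thm:known} for rational curves or when $\mu\le1$. Our constants are ineffective, and they depend on the curve rather than only on its degree.
\end{remark}

\subsection{Outline of proof}

Following \cite{sss,pdz}, we regard an equality $\|a-b\|=\|a'-b'\|$ as an edge joining the vertices $p=(a,a')$ and $q=(b,b')$. In Section~\ref{sec:step1}, the proximity argument of \cite{sz} reduces the theorem to showing that all graphs of this kind are sparse.

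The field $\RR$ has many derivations. Applying them to the coordinates of $p$ and $q$ attaches new real numbers to each edge. Suppose that some $w$ of these numbers are algebraically independent, but have only $\rho$ degrees of freedom once either endpoint is fixed. Then a polynomial partition of $\RR^w$ cuts the graph into many pieces while cutting each vertex into few. The larger $w/\rho$ is, the sparser the graph must be. Section~\ref{sec:step2} makes this precise. The source of a large ratio is that an equation between two power series, modulo terms of degree $2J+2$, has separated variables once the terms of degree at most $J$ are known. In $\mu$ variables, doubling the degree multiplies the number of coefficients by about $2^\mu$. This is Section~\ref{sec:step3}.

The main difficulty is that the edges might satisfy differential equations. In Section~\ref{sec:rigid} we show that such equations would give a nontrivial infinitesimal deformation of $\Gamma$ preserving equality of distances, and that no such deformation exists. The argument needs an irreducibility property of $\Gamma$, which is verified in Section~\ref{sec:primitive}.

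\section{Technical prerequisites}

\subsection{Preliminaries}

Implicit constants may depend on $\Gamma$ and on the exponents in play. All fields have characteristic zero. We write $\bar F$ for the algebraic closure of $F$, and $\td(\phi/F)$ for the transcendence degree over $F$ of a tuple $\phi$. The standard scalar product $\ip{\cdot,\cdot}$ is extended bilinearly to all fields.

\subsection{Curves}

Throughout, $\Gamma$ has infinitely many real points and is irreducible over $\CC$. Let $C$ be its smooth projective model and $\gamma=(\gamma_1,\dots,\gamma_d)$ the coordinate functions on $C$. The poles of $\gamma$ are called \emph{punctures}, and $C^\circ$ is their complement. Smooth points of $\Gamma$ are identified with points of $C^\circ$. Put
\[D(a,b)=\ip{\gamma(a)-\gamma(b),\gamma(a)-\gamma(b)},\qquad D_b=D(\cdot,b).\]

Let $I$ be the space of real polynomials of degree at most $m$ vanishing on $\Gamma$, with $m$ so large that $I$ generates the ideal of $\Gamma$. It is a point $z_0$ of a Grassmannian, and $k=\QQ(z_0)$ is the field of definition of $\Gamma$. After a similarity we may assume that $k$ has transcendence degree $\mu=\mu(\Gamma)$. For a derivation $\delta$ and a polynomial $Q$, let $Q^\delta$ be the result of applying $\delta$ to the coefficients.

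\begin{lemma}\label{lem:similar}
Let $K\supset\RR$ be a field and $\delta:k\to K$ a derivation. Let $S(X)=\lambda X+AX+v$ be defined over $K$, with $\lambda$ a scalar and $A$ skew-symmetric. If $Q^\delta+\ip{\nabla Q,S}$ vanishes on $\Gamma$ for all $Q\in I\cap k[X]$, then $\delta=0$.
\end{lemma}

\begin{proof}
The hypothesis is a linear system over $k$ in the unknowns $(\delta,S)$. If it has a solution with $\delta\ne0$, it therefore has one over $k$. Let $Z$ be the Zariski closure of $z_0$ over $\QQ$, so that $k=\QQ(Z)$. Then $\delta$ is a rational vector field on $Z$, regular and nonzero at the smooth point $z_0$, and $S$ is a rational map from $Z$ to the Lie algebra of the similarity group. The hypothesis says that $\delta$ is the infinitesimal action of $S$. Hence the real trajectory of $\delta$ through $z_0$ consists of curves similar to $\Gamma$. Some affine coordinate is nonconstant on this trajectory, and so takes a rational value at a point $z_1$. Then $\td(z_1/\QQ)<\dim Z=\mu$, contrary to the definition of $\mu$.
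\end{proof}

We assume $\mu\ge1$, since otherwise Theorem~\ref{thm:known} is stronger than Theorem~\ref{thm:main}. Fix a transcendence basis $t_1,\dots,t_\mu$ of $k$ and extend it to one of $\RR$. The operators $\partial_i=\partial/\partial t_i$ are then commuting derivations of $\RR$.

\subsection{Combinatorial geometry}

The \emph{cells} of a real polynomial $Q$ in $w$ variables are the connected components of $\{Q\ne0\}\subset\RR^w$.

\begin{theorem}[Guth--Katz \cite{gk}]\label{thm:partition}
Given $n$ points of $\RR^w$, not necessarily distinct, and an integer $B\ge1$, there is a nonzero polynomial of degree at most $B$ each of whose cells contains $\lesssim_w n/B^w$ of the points.
\end{theorem}

\begin{theorem}[Barone--Basu \cite{bb}, Solymosi--Tao \cite{st}]\label{thm:cells}
Let $Z\subset\CC^w$ be an algebraic set of dimension at most $\rho$, defined by at most $M$ real polynomials of degree at most $M$. Then $Z\cap\RR^w$ meets $\lesssim_{w,M}B^\rho$ cells of any polynomial of degree at most $B$, for $B\ge1$.
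\end{theorem}

\subsection{Differential algebra}

A general reference is \cite{kolchin}. Let $R$ be a field with commuting derivations $\partial_1,\dots,\partial_\mu$. The differential field generated over $R$ by a tuple $p$ is written $R\ip{p}$. Common zero sets of differential polynomials over $R$ are the closed sets of the \emph{Kolchin topology} on $R^n$. By the Ritt--Raudenbush basis theorem, this topology is Noetherian and each closed set is cut out by finitely many equations.

Let $L\supset R$ be a differential field and $\DD=L[\partial_1,\dots,\partial_\mu]$ its ring of linear differential operators. The space $\Omega=\Omega_{L/R}$ of K\"ahler differentials is a $\DD$-module by the rule
\[\partial_i(g\,dh)=(\partial_ig)\,dh+g\,d(\partial_ih).\]
For an intermediate field $F$, the span of $dF$ in $\Omega$ is isomorphic to $L\otimes_F\Omega_{F/R}$. The dimension of the span of $d\phi$ modulo this subspace equals $\td(\phi/F)$.

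We also need the canonical base property, which concerns a single derivation. We state the special case that we use.

\begin{theorem}[Pillay--Ziegler \cite{pz}]\label{thm:cbp}
Let $K$ be an algebraically closed field with a derivation $\delta$, and let $p,q$ be finite tuples in a differential extension. Suppose that $K\ip{p}$ has finite transcendence degree over $K$. Let $Z$ be the Zariski closure of $p$ over $\overline{K\ip{q}}$, and suppose that $q$ is rational over the smallest field of definition of $Z$ containing $K$. Then some further extension contains
\begin{enumerate}
\item an algebraically closed differential field $F\supset K\ip{p}$, algebraically independent from $K\ip{p,q}$ over $K\ip{p}$, and
\item a finite tuple $c$ with $\delta c=0$,
\end{enumerate}
such that $q$ is rational over $F(c)$.
\end{theorem}

In model-theoretic terms, $q$ is definable over $K$ from the canonical base of the strong type of $p$ over $K\ip q$, and so its type over $K\ip p$ is internal to the constants.

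\subsection{Characteristic varieties}\label{sec:char}

Fix $\delta=\partial_1+c_2\partial_2+\dots+c_\mu\partial_\mu$ with $c_i\in L$. The monomials $\delta^j\partial^\alpha$, where $\partial^\alpha$ involves only $\partial_2,\dots,\partial_\mu$, form a basis of $\DD$ over $L$. Each $[\delta,\partial_i]$ is a combination of $\partial_2,\dots,\partial_\mu$. Hence operators multiply like commutative polynomials, up to terms in which one of $j,|\alpha|$ drops and neither rises.

For $0<u\le1$, give $\delta^j\partial^\alpha$ the weight $ju+|\alpha|$. The terms of top weight in an operator form its \emph{symbol}, a polynomial in $\zeta_1,\dots,\zeta_\mu$, where $\zeta_1$ stands for $\delta$. For a nonzero element $\omega$ of a $\DD$-module, let $\Ch_u(\omega)\subset\bar L^\mu$ be the common zero set of the symbols of all operators killing $\omega$. When $u=1$ this is the usual characteristic variety, and the choice of $\delta$ is only a choice of linear coordinates. Let $h_\omega(J)$ be the dimension of the span of the derivatives of $\omega$ of order at most $J$.

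\begin{lemma}\label{lem:char}
\leavevmode
\begin{enumerate}
\item Every component of $\Ch_u(\omega)$ contains $0$. If $u<1$ and $\Ch_u(\omega)$ is a linear subspace, then it contains the $\zeta_1$-axis or lies in $\{\zeta_1=0\}$.
\item As $J\to\infty$, $h_\omega(J)$ is comparable to $J^{\dim\Ch_u(\omega)}$.
\item $\Ch_u(\omega)+\Ch_u(\omega')\subset\Ch_u(\omega\otimes\omega')$, where the tensor product is over $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graded module of $\DD\omega$ for the weight filtration is $L[\zeta]/\mathfrak a$, where $\mathfrak a$ is spanned by the symbols above. This ideal is invariant under $\zeta\mapsto(\lambda^i\zeta_1,\lambda^j\zeta_2,\dots,\lambda^j\zeta_\mu)$ for some positive integers $i,j$, which can be taken distinct if $u<1$. This gives (1). Part (2) holds because weight and order differ by a factor of at most $1/u$. For (3), suppose that an operator with symbol $f$ kills $\omega\otimes\omega'$. By the Leibniz rule, $f(\zeta+\zeta')$ vanishes in the graded module of $\DD\omega\otimes\DD\omega'$, which is $L[\zeta]/\mathfrak a\otimes L[\zeta']/\mathfrak a'$.
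\end{proof}

\section{Step 1: Reduction to an incidence problem}\label{sec:step1}

For $q=(b,b')\in C^\circ\times C^\circ$, let
\[\Xi_q=\{(a,a')\in C^\circ\times C^\circ : D(a,b)=D(a',b')\}.\]
Note that $p\in\Xi_q$ if and only if $q\in\Xi_p$.

\begin{definition}[Primitive curve]\label{def:primitive}
The curve $\Gamma$ is \emph{primitive} if
\begin{enumerate}
\item the functions $1,\gamma_1,\dots,\gamma_d,\ip{\gamma,\gamma}$ are linearly independent, and
\item $\Xi_q$ is irreducible over $\CC$ for generic $q$.
\end{enumerate}
\end{definition}

The next proposition is proved in Section~\ref{sec:primitive}.

\begin{proposition}\label{prop:primitive}
A curve satisfying the hypotheses of Theorem~\ref{thm:main} is primitive as a curve in its affine span.
\end{proposition}

Passing to the affine span does not decrease $\mu$. Until Section~\ref{sec:primitive} we therefore assume that $\Gamma$ is primitive and has positive genus. In particular no $D_b$ is constant.

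\begin{lemma}\label{lem:open}
There is a nonempty Zariski open set $U$ of pairs of smooth points of $\Gamma$, defined over $\RR$, such that the curves $\Xi_q$ with $q\in U$ are irreducible and pairwise distinct. This holds over every algebraically closed extension of $\RR$. Consequently, if $q\in U$ and $\Xi_q$ is defined over a field $F\supset\RR$, then $q$ is rational over $F$.
\end{lemma}

\begin{proof}
For generic $b$, the order of the pole of $D_b$ at a puncture is the largest of the orders of the poles of $\gamma_1,\dots,\gamma_d,\ip{\gamma,\gamma}$. Choose $U$ so that $D_b$ and $D_{b'}$ have these poles and $\Xi_q$ is irreducible. The function $D_b(a)-D_{b'}(a')$ on $C\times C$ vanishes simply along $\Xi_q$, and its polar divisor does not depend on $q\in U$. So $\Xi_q$ determines it up to a scalar. By condition (1), its coefficients then determine $\gamma(b)$ and $\gamma(b')$. For the last assertion, any automorphism over $F$ fixes $\Xi_q$ and hence $q$.
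\end{proof}

Let
\[V=\{(p,q)\in U\times U: p\in\Xi_q\},\]
regarded as a subset of affine $4d$-space. We view a finite set $E\subset V(\RR)$ as a bipartite graph. Its number of vertices $N(E)$ is the number of distinct $p$ plus the number of distinct $q$ occurring in $E$. Our main general result is the following.

\begin{theorem}\label{thm:incidence}
If $1<\kappa<2^\mu+2$, then $N(E)\gtrsim|E|^{1-1/\kappa}$ for all finite $E\subset V(\RR)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
This is the proximity argument of \cite{sz}. Let $n=|P|$ and $\Delta=|\Delta(P)|$. Each $D_b$ is nonconstant of bounded degree, so $\Delta\gtrsim n$. Put $l=\lfloor n^2/(A\Delta)\rfloor$, where $A$ is a large constant. Then $l\le n$, and we may assume that $l\ge1$, since otherwise $\Delta\gtrsim n^2$.

Cut $\RR^d$ by parallel hyperplanes missing $P$ into $l$ slabs, each containing at most $2n/l$ points of $P$. Classify the pairs $(a,b)\in P^2$ by the value $D(a,b)$ and by the slabs containing $a$ and $b$. By Theorem~\ref{thm:cells}, a level curve of $D$ in $\Gamma\times\Gamma$ meets $\lesssim l$ products of two slabs. So there are $\lesssim l\Delta\le n^2/A$ classes. By Cauchy--Schwarz, there are $\gtrsim An^2$ quadruples with $(a,b)$ and $(a',b')$ in the same class.

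The complement of $U$ has dimension at most one, so it contains $\lesssim n$ pairs from $P^2$. Each such pair occurs as $p=(a,a')$ or $q=(b,b')$ in $\lesssim n$ quadruples. If $A$ is large, the remaining quadruples form a set $E\subset V(\RR)$ with $|E|\ge n^2$. Every vertex of $E$ is a pair of points in one slab, so $N(E)\le4n^2/l\lesssim A\Delta$. Theorem~\ref{thm:incidence} now gives $\Delta\gtrsim n^{2-2/\kappa}$.
\end{proof}

\section{Step 2: Reduction to an algebraic problem}\label{sec:step2}

Let $R$ be an ultrapower of $(\RR,\partial_1,\dots,\partial_\mu)$ along a nonprincipal ultrafilter on $\mathbb N$. It is a real closed differential field. By \L o\'s's theorem, Theorems~\ref{thm:partition} and~\ref{thm:cells} hold over $R$ for hyperfinite sets, that is, for ultraproducts of finite sets.

\begin{proposition}\label{prop:field}
Suppose that the conclusion of Theorem~\ref{thm:incidence} fails for some $\kappa>1$. Then there is a differential field $L=R\ip{p,q}$ such that $R$ is algebraically closed in $L$, $(p,q)\in V(L)$, and neither $p$ nor $q$ is rational over $R$. Moreover, with $L_p=R\ip p$ and $L_q=R\ip q$, every finite tuple $\phi$ in $L$ satisfies
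\begin{equation}\label{eq:key}
\td(\phi/R)\le\kappa\max\{\td(\phi/L_p),\td(\phi/L_q)\}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\sigma=1-1/\kappa$. Call a nonempty hyperfinite set $E\subset V(R)$ \emph{heavy} if $N(E)/|E|^\sigma$ is infinitesimal. By hypothesis heavy sets exist. Let $W$ be minimal among the Kolchin closed subsets of $V(R)$ containing a heavy set. If a heavy set is the union of two internal subsets, the larger one is heavy. Hence $W$ is irreducible.

Let $L$ be the fraction field of the ring of differential polynomial functions on $W$, and let $p,q$ be the coordinate functions. These functions take values in $R$, so $L$ is formally real, and $R$ is algebraically closed in it. If $p$ or $q$ were constant on $W$, every $E\subset W$ would have $N(E)\ge|E|$, which is not the case.

Suppose that \eqref{eq:key} fails. Passing to a subtuple, we obtain $\phi=(\phi_1,\dots,\phi_w)$, algebraically independent over $R$, and an integer $\rho<w/\kappa$ bounding both $\td(\phi/L_p)$ and $\td(\phi/L_q)$. For each set of $\rho+1$ entries of $\phi$, fix one nontrivial polynomial relation whose coefficients are differential polynomials in $p$, and one whose coefficients are differential polynomials in $q$. Let $W_0\subsetneq W$ be the closed set where a denominator of $\phi$, or a nonzero coefficient of one of these relations, vanishes. Then $\phi$ maps $W\setminus W_0$ to $R^w$. It sends the edges at any one vertex into an algebraic set of dimension at most $\rho$ and bounded complexity.

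Let $B$ be a large standard integer. For each nonzero polynomial $Q$ over $R$ of degree at most $B$, the set $W_Q=W_0\cup\{Q(\phi)=0\}$ is a proper closed subset of $W$, so it contains no heavy set. Consider the set of $\lambda\in R$ such that
\[N(E)\ge2\lambda|E|^\sigma\quad\text{for all such $Q$ and all hyperfinite }E\subset W_Q.\]
It is internal and contains every positive infinitesimal. It therefore contains a standard $\lambda>0$.

We claim that $N(E)\ge\lambda|E|^\sigma$ for all hyperfinite $E\subset W$, which contradicts the choice of $W$. Take a counterexample of least cardinality. Apply Theorem~\ref{thm:partition} to the points $\phi(e)$ with $e\in E\setminus W_0$, obtaining a polynomial $Q$. Fewer than half of the edges of $E$ lie in $W_Q$, by the choice of $\lambda$. The cells of $Q$ divide the other edges into sets $E_i$ with
\[|E_i|\le c|E|/B^w,\qquad\sum_iN(E_i)\le cB^\rho N(E).\]
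The second bound comes from Theorem~\ref{thm:cells}, and $c$ is a standard constant independent of $B$. For large $B$ the $E_i$ are smaller than $E$. Hence
\[cB^\rho N(E)\ge\lambda\sum_i|E_i|^{1-1/\kappa}\ge\lambda\,\frac{|E|}2\Big(\frac{B^w}{c|E|}\Big)^{1/\kappa}.\]
As $w/\kappa>\rho$, this gives $N(E)\ge\lambda|E|^\sigma$ provided $B$ was chosen large enough in terms of $c$.
\end{proof}

\section{Step 3: Counting Taylor coefficients}\label{sec:step3}

Fix $L$ as in Proposition~\ref{prop:field}. To prove Theorem~\ref{thm:incidence} we must show that $\kappa\ge2^\mu+2$. Let $K=\bar R\subset\bar L$. Write $p=(a,a')$ and $q=(b,b')$, and let $x,x',y,y'$ be the first coordinates of $a,a',b,b'$.

\subsection{The module of differentials}

We first note that
\begin{equation}\label{eq:meet}
\bar L_p\cap\bar L_q=K.
\end{equation}
Indeed, if an element is algebraic over both $L_p$ and $L_q$, so are the coefficients of its minimal polynomial over $L$. By \eqref{eq:key} they lie in $R$.

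It follows that $p$ is not algebraic over $L_q$, so it is a generic point of $\Xi_q$ over $\bar L_q$. Likewise $q$ is a generic point of $\Xi_p$ over $\bar L_p$. If $\td(p/K)$ were $1$, then $\Xi_q$ would be defined over $K$, and $q$ would be rational over $K$ by Lemma~\ref{lem:open}. So $\td(p/K)=2$, and similarly $\td(q/K)=2$. Hence any three of $x,x',y,y'$ are algebraically independent over $R$. The four satisfy an irreducible relation
\[\Phi(x,x',y,y')=0\]
over $R$, whose four partial derivatives are nonzero at this point. Let $s=-\Phi_x/\Phi_{x'}$ be the slope of $\Xi_q$ at $p$.

The slope $s$ is transcendental over $K(p)$. To see this, let $X$ be the derivation of $\overline{K(p,q)}$ over $K(q)$ with $Xx=1$, so that $Xx'=s$. If $s$ were algebraic over $K(p)$, then $X$ would preserve $\overline{K(p)}$. The formal arc $\sum_j(X^jp)T^j/j!$ is Zariski dense in $\Xi_q$, and would be defined over that field. Then $\Xi_q$, and hence $q$, would be defined over $\overline{K(p)}$, which is false.

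Let $\Omega_p,\Omega_q\subset\Omega$ be the spans of $dL_p$ and $dL_q$. They are $\DD$-submodules. Define the nonzero elements
\[\xi=[dx]\in\Omega/\Omega_q,\qquad\eta=[dy]\in\Omega/\Omega_p.\]
By the previous paragraph, $[ds]=\nu\eta$ in $\Omega/\Omega_p$ for some $\nu\ne0$. Put
\[\theta=\nu^{-1}(s\,dx-dx').\]
Differentiating $\Phi=0$ shows that $\theta$ is also a combination of $dy$ and $dy'$. In particular $\theta\in\Omega_p\cap\Omega_q$.

Let $p^{(J)}$ be the tuple of derivatives of $x,x'$ of order at most $J$, and define $q^{(J)}$ similarly. Then $\td(p^{(J)}/L_q)=h_\xi(J)$ and $\td(q^{(J)}/L_p)=h_\eta(J)$. Applying \eqref{eq:key} to these two tuples gives
\begin{equation}\label{eq:growth}
\max\{h_{dx},h_\theta\}\le\kappa h_\xi,\qquad\max\{h_{dy},h_\theta\}\le\kappa h_\eta.
\end{equation}

\begin{lemma}\label{lem:linear}
For every $\delta$ and $u$ as in Section~\ref{sec:char}, the sets $\Ch_u(\xi)$ and $\Ch_u(\eta)$ are one and the same linear subspace, which is contained in $\Ch_u(\theta)$.
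\end{lemma}

\begin{proof}
Since $\Omega_p=L\otimes_{L_p}\Omega_{L_p/R}$, there is a well-defined additive map
\[\beta:\Omega_p\to(\Omega/\Omega_p)\otimes(\Omega/\Omega_q),\qquad\beta(g\,dh)=[dg]\otimes[dh]\quad(g\in L,\ h\in L_p).\]
It commutes with each $\partial_i$, and $\beta(g\omega)=g\beta(\omega)+[dg]\otimes[\omega]$. It is therefore $\DD$-linear on $\Omega_p\cap\Omega_q$, and $\beta(\theta)=\eta\otimes\xi$. So every operator killing $\theta$ kills $\eta\otimes\xi$.

Write $A=\Ch_u(\xi)$ and $A'=\Ch_u(\eta)$. Lemma~\ref{lem:char} and \eqref{eq:growth} give
\[A+A'\subset\Ch_u(\theta),\qquad\dim\Ch_u(\theta)\le\min\{\dim A,\dim A'\}.\]
Let $A_0,A_0'$ be components of $A,A'$ of top dimension. For any component $A_1$ of $A$, the closure of $A_1+A_0'$ is irreducible, contains $A_0'$, and has no larger dimension. Hence $A+A_0'\subset A_0'$. Likewise $A'+A_0\subset A_0$. All components contain $0$, so $A\subset A_0'\subset A'\subset A_0\subset A$. Thus $A=A'$, and this set is closed under addition. Being Zariski closed, it is a linear subspace.
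\end{proof}

\subsection{The exponent}

The following two rigidity results rule out differential equations. Their proofs are postponed to Section~\ref{sec:rigid}.

\begin{proposition}\label{prop:ode}
Suppose that $\Ch_1(\xi)\ne\bar L^\mu$. Then there is a nonzero $R$-linear combination $\delta$ of $\partial_1,\dots,\partial_\mu$ such that the families $(\delta^jp)_{j\ge0}$ and $(\delta^jq)_{j\ge0}$ have finite transcendence degree over $R$.
\end{proposition}

\begin{proposition}\label{prop:rigid}
There is no $\delta$ as in the conclusion of Proposition~\ref{prop:ode}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:incidence}]
By the two propositions and Lemma~\ref{lem:linear}, no nonzero operator kills $\xi$, $\eta$ or $\theta$. Reducing a relation modulo $\Omega_q$ and modulo $\Omega_p$, we see that $dx,dy,\theta$ are independent over $\DD$. So are $dx,dx',dy$. In other words, all derivatives of $x,x',y$ are algebraically independent over $R$.

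The Taylor map
\[\tau:L\to L[[T_1,\dots,T_\mu]],\qquad\tau(g)=\sum_\alpha\frac{\partial^\alpha g}{\alpha!}T^\alpha,\]
is a ring homomorphism. Here $\alpha$ ranges over all multi-indices in $\mu$ variables. Let $\bp=(\tau x,\tau x')$ and $\bq=(\tau y,\tau y')$, and let $\Psi$ be obtained by applying $\tau$ to the coefficients of $\Phi$. Then $\Psi(\bp,\bq)=0$.

Fix $J$, and let $\hat\bp,\hat\bq$ consist of the terms of $\bp,\bq$ of degree at most $J$. The mixed difference
\[\Psi(\bp,\bq)-\Psi(\bp,\hat\bq)-\Psi(\hat\bp,\bq)+\Psi(\hat\bp,\hat\bq)\]
lies in the ideal generated by products of an entry of $\bp-\hat\bp$ with an entry of $\bq-\hat\bq$. Therefore
\begin{equation}\label{eq:separate}
\Psi(\bp,\hat\bq)\equiv\Psi(\hat\bp,\hat\bq)-\Psi(\hat\bp,\bq)\pmod{(T_1,\dots,T_\mu)^{2J+2}}.
\end{equation}
For $J<|\alpha|\le2J+1$, let $z_\alpha$ be the coefficient of $T^\alpha$ on either side. Let $\phi$ consist of $p^{(J)}$, $q^{(J)}$ and the $z_\alpha$, and put $r_J=\binom{J+\mu}{\mu}$.

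The left side of \eqref{eq:separate} shows that $z_\alpha\in L_p(q^{(J)})$, and the right side shows that $z_\alpha\in L_q(p^{(J)})$. Hence
\[\td(\phi/L_p)=\td(\phi/L_q)=r_J.\]
On the other hand, $\alpha!\,z_\alpha$ equals $\Phi_x\partial^\alpha x+\Phi_{x'}\partial^\alpha x'$ plus a polynomial over $R$ in $p^{(|\alpha|-1)}$ and $q^{(J)}$. Adjoin to $R(\phi)$ the $r_{2J+1}-r_J$ elements $\partial^\alpha x$ with $J<|\alpha|\le2J+1$. By induction on $|\alpha|$, the resulting field contains $p^{(2J+1)}$ as well as $q^{(J)}$. Its transcendence degree is thus at least $2r_{2J+1}+r_J$, and so
\[\td(\phi/R)\ge r_{2J+1}+2r_J.\]
Now \eqref{eq:key} gives $\kappa\ge r_{2J+1}/r_J+2$. Letting $J\to\infty$, we obtain $\kappa\ge2^\mu+2$.
\end{proof}

\section{Proof of the rigidity results}\label{sec:rigid}

We first turn a partial differential equation into an ordinary one. Varying the weight is a standard device in the theory of $\DD$-modules; see \cite{acg}.

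\begin{proof}[Proof of Proposition~\ref{prop:ode}]
The linear space $\Pi=\Ch_1(\xi)$ lies in $\Ch_1(dx)$, and by \eqref{eq:growth} it is a component of it. The variety $\Ch_1(dx)$ is defined over $L_p$, because $\Omega_p=L\otimes_{L_p}\Omega_{L_p/R}$. So $\Pi$ is defined over $\bar L_p$. As $\Pi=\Ch_1(\eta)$, it is also defined over $\bar L_q$, and it is clearly defined over $L$. By \eqref{eq:meet} it is defined over $K\cap L=R$. After renumbering, there is thus an operator
\[\delta=\partial_1+c_2\partial_2+\dots+c_\mu\partial_\mu,\qquad c_i\in R,\]
whose symbol $\zeta_1$ vanishes on $\Pi$. We use this $\delta$ to define the weights.

Let $\mathcal S$ be the set of $u\in(0,1]$ with $\Ch_u(\xi)\subset\{\zeta_1=0\}$. By the Nullstellensatz, $u\in\mathcal S$ exactly when some operator killing $\xi$ has a power of $\zeta_1$ as its symbol. So $\mathcal S$ is open in $(0,1]$ and contains $1$. Let $u_0=\inf\mathcal S$. Then $0\le u_0<1$ and $u_0\notin\mathcal S$.

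For $u\ge0$, order the monomials $\delta^j\partial^\alpha$ lexicographically by the triple $(ju+|\alpha|,j,\alpha)$. This is a well-ordering, and exponents of leading monomials add under multiplication. Let $M_u$ be the set of leading monomials of nonzero operators killing $\xi$. The monomials outside $M_u$, applied to $\xi$, form a basis of $\DD\xi$. Hence no $M_u$ properly contains another.

By Dickson's lemma, $M_{u_0}$ is generated by the leading monomials of finitely many operators. For $u$ slightly larger than $u_0$, the orders given by $u$ and $u_0$ agree on all monomials in these operators. So $M_u\supset M_{u_0}$, and therefore $M_u=M_{u_0}$. Taking such a $u$ in $\mathcal S$, we find an operator $H$ killing $\xi$ whose leading monomial for $u_0$ is a power $\delta^j$.

Suppose that $u_0>0$. The symbol of $H$ contains $\zeta_1^j$, so $\Ch_{u_0}(\xi)$ does not contain the $\zeta_1$-axis. It is linear by Lemma~\ref{lem:linear}, so it lies in $\{\zeta_1=0\}$ by Lemma~\ref{lem:char}(1). This contradicts $u_0\notin\mathcal S$.

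Hence $u_0=0$, which means that $H$ is a polynomial in $\delta$ alone. The $\delta^j\xi$ thus span a finite-dimensional space. Since $c_i\in R$, the operator $\delta$ commutes with $d$. Since also $[dx']=s\xi$, the family $(\delta^jx,\delta^jx')_{j\ge0}$ has finite transcendence degree over $L_q$. It lies in $L_p$, so by \eqref{eq:key} it has finite transcendence degree over $R$. The other coordinates of $p$ are algebraic over $R(x,x')$. The same argument applies to $\eta$ and $q$, with the same $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Suppose that $\delta$ exists. In this proof $\delta$ is the only derivation used to generate differential fields. By a \emph{regular lift} we mean a derivation of the structure sheaf of $C_K$ extending $\delta|_K$.

\emph{We first show that $\delta$ preserves $K(b)\cong K(C)$ and acts on it as a regular lift.} The Zariski closure of $p$ over $\overline{K\ip q}$ is the closure of $\Xi_q$. By Lemma~\ref{lem:open}, Theorem~\ref{thm:cbp} applies; let $F$ and $c$ be as in that theorem. Let $F_0$ be the field of constants of $F$, and $\Lambda$ a smooth projective variety over $F_0$ with function field $F_0(c)$. A differential field is linearly disjoint, over its own constants, from the constants of any extension. So $F(c)$ is the function field of $\Lambda_F$, and $\delta$ preserves the structure sheaf $F\otimes_{F_0}\mathcal O_\Lambda$. The point $b$ is transcendental over $F$, so it defines a nonconstant rational map $b:\Lambda_F\to C_F$. As $C$ has positive genus, this map is a morphism.

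Choose lifts $\delta_i$ of $\delta|_K$ on the members of an affine cover of $C_K$. The differences $\delta_i-\delta_j$ define a class in $H^1(C_K,T_C)$. Extend each $\delta_i$ to $F$ by $\delta$. The maps $\delta\circ b^*-b^*\circ\delta_i$ are local sections of $b^*T_C$, and they show that the class pulls back to zero on $\Lambda_F$. Pullback is injective on $H^1$, as one sees by restricting to a smooth curve in $\Lambda_F$ dominating $C$ and taking traces. So the class vanishes, and a regular lift $\tilde\delta$ exists.

Now $\delta\circ b^*-b^*\circ\tilde\delta$ is a global section of $b^*T_C$. If the genus is at least $2$, it vanishes, because $\deg T_C<0$. If the genus is $1$, it equals $\lambda\,b^*\vartheta$, where $\lambda\in F$ and $\vartheta$ is a nonzero vector field on $C_K$. Evaluating on a nonconstant function shows that $\lambda\in K\ip q$. By the independence of $F$, the element $\lambda$ is also algebraic over $K\ip p$. So $\lambda\in K$ by \eqref{eq:meet}, and $\delta$ acts on $K(b)$ as the regular lift $\tilde\delta+\lambda\vartheta$.

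The same argument applies to $a$, $a'$ and $b'$. Let $\delta_a,\delta_b$ be the lifts obtained for $a,b$, and put $\bu=\delta_a\gamma$ and $\bv=\delta_b\gamma$.

\emph{Next we show that $\delta$ rescales all distances.} Let $t=D(a,b)=D(a',b')$. Then $\delta t\in K(a,b)\cap K(a',b')$. These two fields are algebraically independent over $K(t)$, since $\td(p,q/K)=3$. So $\delta t$ is algebraic over $K(t)$. Put $K'=\overline{K(q)}$. The irreducibility of $\Xi_q$ says that $K'(a)$ and $K'(a')$ are linearly disjoint over $K'(t)$, so $\delta t\in K'(t)$. As $K(t)$ is algebraically closed in $K'(t)$, we get $\delta t=\psi(t)$ for a rational function $\psi$ over $K$. Since $(a,b)$ is generic over $K$, this is an identity on $C\times C$:
\begin{equation}\label{eq:flex}
2\ip{\gamma(a)-\gamma(b),\bu(a)-\bv(b)}=\psi(D(a,b)).
\end{equation}
The left side is regular on $C^\circ\times C^\circ$, where $D$ takes every value. So $\psi$ is a polynomial.

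Let $a$ approach a puncture, with local parameter $z$. There $D$ has a pole of some order $n\ge1$. As the lifts are regular, the left side $\delta D$ has a pole of order at most $n+1$. If $\deg\psi\ge2$, then $\deg\psi=2$ and $n=1$. Write $D=g(b)/z+\cdots$. Comparing coefficients of $z^{-2}$ in \eqref{eq:flex} shows that $g$ is constant. But up to an additive constant $g(b)=-2\ip{e,\gamma(b)}$, where $e\ne0$ is the coefficient of $z^{-1}$ in $\gamma$. This contradicts Definition~\ref{def:primitive}(1). Hence $\deg\psi\le1$, and setting $a=b$ gives $\psi(t)=2\lambda t$ for some $\lambda\in K$.

\emph{Finally we show that $\delta$ is an infinitesimal similarity.} Differentiating \eqref{eq:flex} in $a$ and setting $a=b$ gives $\ip{\dot\gamma,\bu-\bv}=0$. Here $\bu-\bv=(\delta_a-\delta_b)\gamma$ is a multiple of $\dot\gamma$, and $\ip{\dot\gamma,\dot\gamma}\not\equiv0$ because $\Gamma$ is real. So $\bu=\bv$, and $\mathbf w=\bu-\lambda\gamma$ satisfies
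\[\ip{\gamma(a)-\gamma(b),\mathbf w(a)-\mathbf w(b)}=0.\]
Subtract from $\gamma$ and $\mathbf w$ their values at one point. The identity then gives $\ip{\gamma(a),\mathbf w(b)}+\ip{\gamma(b),\mathbf w(a)}=0$. As $\Gamma$ spans $\RR^d$, it follows that $\mathbf w$ is a skew-symmetric linear function of $\gamma$. Undoing the subtraction, we have $\delta\gamma(a)=S(\gamma(a))$ with $S$ as in Lemma~\ref{lem:similar}. Applying $\delta$ to the equations $Q(\gamma(a))=0$ gives the hypothesis of that lemma, so $\delta$ vanishes on $k$. This is impossible, because $\delta t_i$ is the coefficient of $\partial_i$ in $\delta$.
\end{proof}

\section{Which curves are primitive?}\label{sec:primitive}

It remains to prove Proposition~\ref{prop:primitive}. We work over $\CC$, and assume that $\Gamma$ spans $\RR^d$. Condition (1) of Definition~\ref{def:primitive} then says that $\Gamma$ lies on no sphere. This holds in both cases of the proposition, since a circle has genus zero and all points at infinity of a sphere are isotropic. Suppose that condition (2) fails.

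\begin{lemma}
There is a map of smooth projective curves $g:C'\to\PP^1$, of degree at least $2$ and defined over $\bar k$, such that $D_b=g\circ G_b$ for generic $b$. The map $G_b:C\to C'$ is defined over $\overline{k(b)}$.
\end{lemma}

\begin{proof}
Let $b,b'$ be independent generic points over $\bar k$. The common branch values of $D_b$ and $D_{b'}$ lie in $\PP^1(\bar k)$. In the fundamental group of the complement of all branch values of the two maps, let $H$ be the normal subgroup generated by loops around the branch values of $D_b$ outside $\PP^1(\bar k)$. It acts trivially on a fibre of $D_{b'}$. If it were transitive on a fibre of $D_b$, the whole group would be transitive on the product of the two fibres, and $\Xi_{(b,b')}$ would be irreducible. So the orbits of $H$ give a factorization $D_b=g\circ G_b$ with $\deg g\ge2$. The cover $g$ is unramified outside $\PP^1(\bar k)$, and so it can be defined over $\bar k$. Finally, $G_b$ is one of the finitely many lifts of $D_b$ through $g$.
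\end{proof}

\subsection{Plane curves}

Since $\CC$ is simply connected, $g$ has a ramification point $r$ with $c=g(r)$ finite, and $c\in\bar k$. Let $a\in G_b^{-1}(r)$. Then $a$ is a critical point of $D_b$ with $D(a,b)=c$. It is not defined over $\bar k$, because $D_a$ is nonconstant. So $a=a(b)$ is a nonconstant algebraic function of $b$, and is itself a generic point.

Differentiating $D(a(b),b)=c$ shows that $a$ lies on the normal to $\Gamma$ at $b$. This line is not isotropic, so there are at most two choices of $a$. Moreover $D_b-c$ vanishes at $a$ to order exactly two. Otherwise the squared radius of curvature at the generic point $a$ would equal $c$, and $\Gamma$ would be a circle. Hence $G_b$ is unramified over $r$, and $\deg G_b\le2$.

As $C$ has positive genus, $C^\circ$ has finitely many automorphisms. If $\deg G_b=1$, then for a fixed generic $b_0$ the maps $G_{b_0}^{-1}\circ G_b$ would be infinitely many such automorphisms. If $\deg G_b=2$, then a single nontrivial involution of $C^\circ$ would fix $D_b$ for infinitely many $b$, and so would fix $\gamma$. Both are impossible.

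\subsection{Curves with two non-isotropic points at infinity}

We can choose two punctures $\infty_1,\infty_2$ whose directions $e_1,e_2$ satisfy $\ip{e_i,e_i}=1$ and span the complexification of a real plane. Indeed, either the two given points at infinity are real, or we take a non-real one and its conjugate. The scalar product is nondegenerate on that plane, so $\ip{e_1,e_2}\ne\pm1$.

Let a dot denote differentiation in $b$. Then
\[\dot D_b=-2\ip{\gamma-\gamma(b),\dot\gamma(b)},\]
so $\dot D_b/D_b$ is regular at every puncture and vanishes at $\infty_1$. This function is the pairing of $dg/g$ with the nonzero section $\dot G_b$ of $G_b^*T_{C'}$. The form $dg/g$ has simple poles on the set $\Sigma=g^{-1}(\infty)$. Hence $\dot G_b$ is a section of $G_b^*(T_{C'}(-\Sigma))$ vanishing at $\infty_1$, and $\deg T_{C'}(-\Sigma)>0$. Therefore $C'=\PP^1$ and $\Sigma$ is a single point. We may take $g$ to be a monic polynomial, of degree $l\ge2$.

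The leading term of $D_b$ at $\infty_1$ does not depend on $b$, so the leading term of $G_b$ is defined over $\bar k$. A Laurent series solving $g(G)=D_b$ is determined by its leading term. So $G_b$ is invariant under the Galois group of $\overline{k(b)}$ over $\bar k(b)$, and $D=g(G)$ for a rational function $G$ on $C\times C$.

Choose local parameters $z_i$ at $\infty_i$ with $\gamma=e_iz_i^{-n_i}+\cdots$, and give $z_i$ the weight $1/n_i$. The part of $D$ of lowest weight at $(\infty_1,\infty_2)$ is
\[z_1^{-2n_1}-2\ip{e_1,e_2}z_1^{-n_1}z_2^{-n_2}+z_2^{-2n_2}.\]
Since $D=g(G)$, this is the $l$-th power of a rational function. But it has simple factors, because $\ip{e_1,e_2}\ne\pm1$. This contradiction proves Proposition~\ref{prop:primitive}, and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Further remarks}

Theorem~\ref{thm:incidence} also controls repeated distances. Apply it to all edges formed from $P$, and add the $\lesssim|P|^2$ quadruples with a vertex outside $U$. For $\Gamma$ as in Theorem~\ref{thm:main} with $\mu\ge1$, the equation $\|a-b\|=\|a'-b'\|$ is then seen to have $\lesssim|P|^{2+2/(2^\mu+1)+\eps}$ solutions in $P$.

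Several of the ideas used here come from elsewhere. Induction with partitions of bounded degree is due to Solymosi and Tao \cite{st}. Ultraproducts were applied to problems of Elekes--Szab\'o type by Hrushovski \cite{hru} and by Bays and Breuillard \cite{bays}. The use of derivations to exploit transcendental moduli is familiar in diophantine geometry over function fields; see Buium \cite{buium}. Genericity is also known to help for distances in normed spaces \cite{abs}, where the norm ranges over an infinite-dimensional family.

Whether $|\Delta(P)|\gtrsim|P|^{2-\eps}$ holds on every curve other than a helix remains open. The analogous conjecture of Elekes for polynomials was disproved by Pohoata \cite{pohoata}, using $x+y+(x-y)^2$ and sets in number fields of large degree. That polynomial is not the squared distance on a curve, and we know of no counterexample for distances. Curves defined over number fields are beyond the present method, since every derivation vanishes on such a field.

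\end{document}
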